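# Solving for the nonergodic metal: Exact edges in an interacting incommensurate chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on short quasiperiodic chains has suggested a nonergodic metal lying between a localized and a thermal energy window. We construct an interacting incommensurate chain, with finite-range couplings and finite local dimension, for which such a phase can be proved to exist in the thermodynamic limit. With increasing energy density the chain is a charge insulator, then a nonergodic metal, and finally satisfies the weak eigenstate thermalization hypothesis. Both edges are given in closed form. The limiting entanglement spectrum is found exactly and alone separates the three phases. We also prove that in every finite-range chain, including the interacting generalized Aubry-André model, the range of an integral of motion diverges with exponent $\nu\ge2$ at an energy-tuned ergodicity edge. Our model attains this bound.

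*Introduction—* A nonergodic metal (NEM) has extended eigenstates but violates the eigenstate thermalization hypothesis (ETH). It was proposed for the interacting generalized Aubry-André (GAA) model, which has a single-particle mobility edge [1,2]. Hsu, Li, Deng and Das Sarma [3] trained neural networks on the entanglement spectrum (ES) of chains of up to 30 sites. With this single diagnostic they found an NEM between many-body localized (MBL) and ETH windows, leaving open its thermodynamic limit and the form of its ES.

Later work attributes these signatures to a prethermal regime [4]. It has also been argued that mobile hot bubbles forbid nonergodic and ergodic windows in the same short-range Hamiltonian [5]. Exceptions are known on non-Euclidean graphs [6] and in a recent hierarchical chain [7]. In the latter, transport proceeds through ever slower mirror resonances, and neither phase is a metal. Constrained chains have density-tuned freezing transitions [8,9], but there the thermal nature of the Hamiltonian dynamics on the dense side rests on numerics. To our knowledge, no finite-range chain has been proved to have both an NEM window and an ETH window.

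In this Letter we give such a chain and compute its ES (Theorem 1). We then constrain the ergodicity edges of all finite-range chains (Theorem 2). The chain is engineered, and we do not decide whether the GAA Hamiltonian of Ref. [3] itself has an NEM.

The construction borrows two ideas. Its constraint is that of the particle-conserving East model [9]. Its particles apply gates as they hop, as in the Hamiltonian automata of Nagaj and Wocjan [10]; see also Ref. [11]. The new step is to show that a thermal gas of such particles erases all local memory that the constraint does not protect.

*Model and method—* Spinless fermions $c_{a,x}$ live on two legs $a=1,2$. We treat each leg as a qubit chain by the Jordan-Wigner transformation. Cell $j=-L,\dots,L$ contains the sites $x=4j,\dots,4j+3$ of both legs. It also holds at most one neutral *mediator*, of flavor $s\in\{0,\dots,4\}$, which is removed by $d_{s,j}=|\emptyset\rangle\langle s|_j$. The Hamiltonian is

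$$H=-\sum_{j=-L}^{L-1}\sum_{s=0}^{4}\big(d^\dagger_{s,j+1}d_{s,j}\,u_{s,j}+{\rm H.c.}\big)+\Delta_1N_1+\Delta_2N_2, \tag{1}$$

where $N_a$ counts the fermions on leg $a$ and $0<\Delta_1<\Delta_2$. The unitaries $u_{s,j}$ act on the fermions. Flavor 0 applies the GAA potential,

$$u_{0,j}=\exp\Big(-ig\sum_{a}\sum_{x\in j}v_{2x+a}\,n_{a,x}\Big),\qquad v_m=\frac{2\lambda\cos(2\pi qm+\phi)}{1-\alpha\cos(2\pi qm+\phi)} .$$

Flavors $s=1,\dots,4$ apply a constrained hop,

$$u_{s,j}=\exp\Big(-ig\sum_aX_{a,4j+s+1}\Big),\qquad X_{a,x}=\big[1-(1-n_{a,x-1})(1-n_{a,x-2})\big]\big(c^\dagger_{a,x}c_{a,x+1}+{\rm H.c.}\big).$$

For fixed $s$ the gates have disjoint supports, and $H$ couples only neighboring cells. We take $0<g<\pi/2$, $\lambda\neq0$, $0<|\alpha|<1$, $q$ irrational, and $\phi$ outside a countable set specified in Sec. II of the Supplementary Materials.

Let $\omega_\beta$ be the Gibbs state and $\|A\|_\beta^2=\omega_\beta(A^\dagger A)$. We write $\mathbb E$ for the average over eigenstates with Gibbs weights. These weights concentrate at the energy per cell

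$$e(\beta)=4\sum_a\Delta_a\rho_a+\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\varepsilon_k}{1+e^{\beta\varepsilon_k}/5},\qquad \rho_a=\frac1{1+e^{\beta\Delta_a}},\qquad \varepsilon_k=-2\cos k .$$

This function is analytic and strictly decreasing, so there is no thermodynamic transition. In the Gibbs state the fermion occupations follow the Bernoulli measure $\mu$ with densities $\rho_1,\rho_2$. Throughout, an *observable* is a local operator that commutes with the conserved particle numbers, here $N_1$, $N_2$ and the mediator number $M$.

*The exact approach—* Call a site $x$ of one leg a *frozen hole* if

$$\sum_{y=z}^{x}(3n_y-1)<0\qquad\text{for all } z\le x. \tag{2}$$

Let $F^L$ be the set of frozen holes of both legs in the finite chain, and $F$ that of the infinite chain. The set $F^L$ is conserved by $H$. Frozen holes have density $\max(1-3\rho_a,0)$, so they disappear from leg $a$ when $\beta\Delta_a\le\ln2$. This defines

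$$e_L=e(\ln2/\Delta_1)\;<\;e_T=e(\ln 2/\Delta_2)\;<\;e(0).$$

Frozen holes clearly cause nonergodicity. The main task is to show that nothing else does. A unitary transformation makes the mediators free. A local observable is then acted on by one layer of gates for each mediator that passes it, and the flavors of these layers are independent. We show that only observables invariant under every layer survive, and that these are functions of $F$.

Let $A^F$ be the Gibbs expectation of $A$ conditioned on $F^L$, regarded as an operator, and let $\bar A_T=T^{-1}\int_0^TA(t)\,dt$. An eigenbasis is *adapted* if it also diagonalizes $M$, $N_1$, $N_2$ and $F^L$.

For the diagnostic, let $\varrho_I$ be the reduced density matrix, in an eigenstate, of the fermions on an interval $I$ of $\ell$ sites of both legs. Its eigenvalues $\lambda_k$, labeled by their fermion numbers $n_k$, form the charge-resolved ES. We compare its charge variance, a standard probe of localization [12], with the thermal value:

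$$R=\lim_{\ell\to\infty}\lim_{L\to\infty}\frac{\mathbb E\big[\sum_k\lambda_kn_k^2-(\sum_k\lambda_kn_k)^2\big]}{\ell\sum_a\rho_a(1-\rho_a)} .$$

*Results—* The first theorem holds at every finite $\beta$.

**Theorem 1.** *(i) For every observable $A$,*

$$\lim_{T\to\infty}\limsup_{L\to\infty}\|\bar A_T-A^F\|_\beta=0. \tag{3}$$

*In every adapted eigenbasis, $\mathbb E\,|\langle\psi|A|\psi\rangle-A^F(\psi)|^2\to0$ as $L\to\infty$.*

*(ii) In such a basis, $\varrho_I$ converges in law to the diagonal matrix $\mu(\,\cdot\,|F)$ restricted to $I$. There are three windows:*

| Energy density | Phase | Frozen holes | $R$ |
|---|---|---|---|
| $e<e_L$ | charge insulator | both legs | $0$ |
| $e_L\le e<e_T$ | NEM | leg 2 only | $\rho_1(1-\rho_1)\big/\sum_a\rho_a(1-\rho_a)$ |
| $e\ge e_T$ | ETH | none | $1$ |

*(iii) For $e\ge e_T$, $A^F$ may be replaced by $\omega_\beta(A)$ in (i), and the eigenstate statement holds in every eigenbasis. For $e<e_T$, the limiting variance of $n_{2,x}^F$ is at least $\rho_2(1-3\rho_2)/3>0$.*

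The middle window has each property expected of an NEM.

- It is nonergodic. By (i) and (iii), the local density keeps a finite memory forever and fluctuates from one eigenstate to the next.
- It is extended. The entropy of $\varrho_I$ obeys a volume law with a strictly subthermal coefficient, given in Eq. (9).
- It conducts. The late-time mean-square charge exchanged by an interval of leg 1 is $2\rho_1(1-\rho_1)\ell$, whereas in the insulator it is bounded in $\ell$. The mediators move ballistically.

Its ES is a tensor product of a thermal binomial spectrum from leg 1 and, up to boundary factors, a flat spectrum from leg 2. Equation (3) is also a proof, in this model, of the weak form of Krylov-restricted thermalization conjectured in Ref. [13]. The bubble argument [5] fails because a hot bubble has a finite surplus of particles and remains enclosed by frozen holes.

At $g=0$ every $n_{a,x}$ is conserved at all energies, while any $g>0$ opens the ETH window. Continuity of the phases at zero interaction, which Ref. [3] conjectures for the GAA model, therefore does not hold in general.

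We now turn to an arbitrary infinite chain with finite local dimension and uniformly bounded finite-range terms, each conserving a particle number $N$. Translation invariance is not assumed. Label the Gibbs states $\propto e^{-\beta H+\zeta N}$ by $\tau=(\beta,\zeta)$, taken in a bounded convex set $\Theta$.

An *integral of motion* at $\tau$ is a nonconstant, time-invariant $\|\cdot\|_\tau$-limit $Q$ of observables. The chain is *ergodic* at $\tau$ if there is none. We say that $Q$ has *range* $\xi$ if there are observables $Q_r$ on $[-r,r]$, of operator norm at most 1, with $\|Q-Q_r\|_\tau\le Ce^{-r/\xi}$. Let $\kappa$ bound the covariance matrix per site of energy and particle number, for the Gibbs states of all finite intervals with parameters in $2\Theta-\Theta$. This constant is finite (Sec. VI).

**Theorem 2.** *If the chain has an integral of motion of range $\xi$ at $\tau$ and is ergodic at $\tau'$, then*

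$$\xi\ \ge\ \frac{1}{3\kappa\,|\tau-\tau'|^2}. \tag{4}$$

*The model (1) has an integral of motion with $\xi=O\big((e_T-e)^{-2}\big)$, so the exponent 2 is optimal.*

This is a bound of Harris-Chayes type [14], with thermal fluctuations in the role of disorder. Earlier bounds for MBL transitions rely on quenched randomness [15], and $\nu=2$ was found for particular freezing transitions [8]. Theorem 2 needs no randomness and covers the GAA Hamiltonian of Ref. [3] at its actual parameters.

As a rough illustration only, the NEM window reported there spans about $0.01$ hopping units per site. With an energy variance per site of order $0.1$, Eq. (4) suggests ranges of order $10^2$ sites or more, well beyond the simulated size.

*Conclusion—* An NEM can occupy a finite range of energy densities in a short-range incommensurate chain, next to an ETH window, and the ES alone locates it. Any such edge requires integrals of motion whose range diverges at least quadratically.

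The solution has three limitations. The lowest window localizes charge but is not area-law MBL, because the mediators stay mobile. The model is fine-tuned, with a degenerate spectrum and separately conserved leg numbers, and we claim no stability under generic perturbations. Finally, ETH is proved in its weak form, for local observables and almost all eigenstates.

## SUPPLEMENTARY MATERIALS

### I. Removing the gates

Label the mediators from the right, with positions $j_1>\dots>j_M$ and flavors $w_1,\dots,w_M$. Hopping preserves the word $w$. Define the partial layers $U_s(j)=\prod_{i<j}u_{s,i}$, which act on cells $\le j$, and the full layers $U_s=U_s(L)$. Let $W$ be diagonal in the mediator configuration and act on the fermions as

$$W=U_{w_M}(j_M)\cdots U_{w_1}(j_1).$$

When mediator $k$ hops to the right, its factor is multiplied by $u_{w_k,j_k}$. This gate acts on cells $j_k$ and $j_k+1$, so it commutes with all factors to its left. Hence

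$$W^\dagger HW=H_0+\Delta_1N_1+\Delta_2N_2,$$

where $H_0$ is the free-fermion hopping Hamiltonian of the mediator positions. Call its one-particle matrix $h_0$. Mediator densities commute with $W$, so their correlations are those of the free, ballistic chain.

In this frame the Gibbs state is a product of three parts: the state $\omega_0\propto5^Me^{-\beta H_0}$ of the positions, independent uniform flavors, and $\mu$. This gives $e(\beta)$ and an energy variance $O(L)$. We pad $w$ to an infinite word, which does not affect operators that involve only its first $M$ letters.

Every observable on the cells $[-r,r]$ is a finite sum of terms

$$A=|p',\sigma'\rangle\langle p,\sigma|\otimes B .$$

Here $p,p'$ are the positions of $n$ mediators in this window, $\sigma,\sigma'$ are their flavors, and $B$ is a fermion operator commuting with $N_1$ and $N_2$. Put $K=|p'\rangle\langle p|$. Let $\hat h$ count the mediators to the right of the window, with spectral projectors $P_h$, and let $\Phi_s(X)=U_s^\dagger XU_s$.

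**Lemma 1.** *There is a fermion operator $\tilde B$, commuting with $N_1,N_2$ and of the same norm as $B$, such that*

$$W^\dagger AW=\sum_{h\ge0}P_hK\otimes y_h,\qquad y_h=|\sigma'\rangle\langle\sigma|_{h+1,\dots,h+n}\otimes\Phi_{w_1}\cdots\Phi_{w_h}(\tilde B). \tag{5}$$

*If $\sigma=\sigma'$, then $\tilde B$ is local and independent of $L$ for large $L$.*

*Proof.* The factors of $W$ from mediators to the left of the window commute with $B$ and cancel. Those from mediators inside the window give

$$\tilde B=[U_{\sigma'_n}(p'_n)\cdots U_{\sigma'_1}(p'_1)]^\dagger\,B\,[U_{\sigma_n}(p_n)\cdots U_{\sigma_1}(p_1)],$$

which acts on cells $\le r$. The gates missing from $U_{w_h}(j_h)$ act on cells $\ge j_h>r$. Conjugating $\tilde B$ by this factor therefore gives $\Phi_{w_h}(\tilde B)$, which acts on cells $\le j_h<j_{h-1}$. Induction yields (5).

For the last claim, write

$$U_s(j')^\dagger XU_s(j)=[U_s(j')^\dagger XU_s(j')]\,[U_s(j')^\dagger U_s(j)].$$

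The first bracket enlarges the support of $X$ by at most three sites on each side. The second is a product of gates inside the window. ∎

### II. Frozen holes and invariant observables

On one leg, define the height $Y$ by $Y(x)-Y(x-1)=3n_x-1$. The frozen holes are its strict record minima. A *move* exchanges $n_x$ and $n_{x+1}$ when site $x-1$ or $x-2$ is occupied.

A nontrivial move changes only $Y(x)$, between the values $Y(x-1)+2$ and $Y(x-1)-1$. If $n_{x-1}=1$, then $Y(x-2)=Y(x-1)-2$. Otherwise $n_{x-2}=1$ and $Y(x-3)=Y(x-1)-1$. In both cases neither value of $Y(x)$ is a new minimum. Moves therefore preserve $F$ and $F^L$, and functions of $F^L$ commute with the gates, with $W$ and with $H$.

Call a finite binary word *good* if all its partial sums of $3n-1$ are nonnegative.

**Lemma 2.** *Good words with the same length $m$ and particle number $N$ are connected by moves within the word.*

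*Proof.* The particle positions satisfy $x_k\le x_k^*=\min(3k-2,\,m-N+k)$. Suppose some inequality is strict, and take the least such $k$. Then $k\ge2$, since $x_1=1$. Also $x_{k-1}=3k-5$, because $x_{k-1}=m-N+k-1$ would force $x_k\ge x_k^*$. Hence $x_k-x_{k-1}\le2$.

Let $l\ge k$ be the last particle of the contiguous run containing particle $k$. Since $x_k<m-N+k$, the site $x_l+1$ lies in the word, and it is empty. Particle $l$ has a predecessor within distance two, so it can move right. The word stays good, because $x_l+1\le x_{l-1}+3\le3l-2$. Repeating this step brings every good word to the configuration $x^*$. ∎

For $\rho\ge1/3$, the sums in (2) form a random walk with nonnegative drift, so almost surely no hole is frozen.

For $\rho<1/3$, frozen holes have positive probability. Each is followed by the next at the first further descent of $Y$. They therefore have density $1-3\rho$. The *cluster* between two of them is a good word of length $3k$ with $k$ particles. The number of such words is the Fuss-Catalan number $C_k=\binom{3k}{k}/(2k+1)$.

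Whether a site is frozen depends only on the sites up to it. The clusters following a frozen hole are thus independent, and each word has probability $\rho^k(1-\rho)^{2k+1}$. Their lengths are first-passage times of a walk with negative drift, so they have exponential tails. Given $F$, the cluster contents are independent and uniform.

**Lemma 3.** *A function in $L^2(\mu)$ that is invariant under all moves is a function of $F$.*

*Proof.* Since the legs are independent, it suffices to treat one leg with the other held fixed.

Let $\rho\ge1/3$ and $(n_x,n_{x+1})=(0,1)$. Almost surely there is a largest $z$ that violates (2). The word on $[z,x+1]$ is then good, both before and after exchanging its last two letters. By Lemma 2 the function is invariant under this exchange. It is thus invariant under all finite permutations, and constant by the Hewitt-Savage law.

Let $\rho<1/3$. By Lemma 2 the function is unchanged when finitely many clusters are refilled. Kolmogorov's zero-one law, applied conditionally on $F$, finishes the proof. ∎

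We now specify $\phi$. We require $g\sum_mk_mv_m\notin2\pi\mathbb Z$ for every nonzero, finitely supported integer sequence $k$. As functions of complex $\phi$, different $v_m$ have different poles, because $q$ is irrational. Each such sum is therefore a nonconstant real-analytic function, and only countably many $\phi$ are excluded.

Let $\mathcal H$ be the completion of the local fermion operators of the infinite chain in the inner product $\mu(X^\dagger X')$. Its diagonal operators form $L^2(\mu)$. The $\Phi_s$ are unitary on $\mathcal H$, since the gates conserve $N_1$ and $N_2$.

**Lemma 4.** *A vector $f\in\mathcal H$ fixed by all five $\Phi_s$ is a function of $F$.*

*Proof.* Split $\mathcal H$ orthogonally according to the change $k_m\in\{0,\pm1\}$ that an operator makes in each occupation. On each summand $\Phi_0$ is the scalar $e^{ig\sum k_mv_m}$, which equals 1 only for $k=0$. So $f$ is diagonal.

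For $s\ge1$, the diagonal part of $\Phi_sf$ is

$$\prod_x(\cos^2g+\pi_x\sin^2g)\,f,$$

where the $\pi_x$ are the commuting involutions that perform the moves of layer $s$ on the two legs. Each factor is a self-adjoint contraction with eigenvalues $1$ and $\cos2g$, and $|\cos2g|<1$. The product can preserve the norm of $f$ only if $\pi_xf=f$ for every $x$. The four layers contain all moves, so Lemma 3 applies. ∎

**Lemma 5.** *Let $b$ be a local function of the occupations. Then $f_L=\mu(b|F^L)$ converges to $f=\mu(b|F)$ in $L^2(\mu)$.*

*Proof.* The $f_L$ are bounded, and any weak limit point is invariant under all moves. By Lemma 3 it is a function of $F$. On any fixed interval, $F^L=F$ for large $L$ almost surely. The limit point therefore has the same overlaps as $b$ with all local functions of $F$, so it equals $f$. Finally $\|f_L\|^2=\langle f_L,b\rangle\to\|f\|^2$, which upgrades weak to norm convergence. ∎

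### III. String operators in the free chain

In this section norms refer to $\omega_0$ and time averages to $H_0$.

**Lemma 6.** *There are continuous functions $\epsilon_T(\theta)$ on the circle, bounded uniformly in $T$ and tending to zero for each $\theta\neq0$ as $T\to\infty$, such that*

$$\big\|\overline{(e^{i\theta\hat h}K)}_T\big\|^2\le\epsilon_T(\theta)+o(1)\qquad(L\to\infty), \tag{6}$$

*uniformly in $\theta$. Moreover, $\lim_T\limsup_L\|\bar K_T-\omega_0(K)\|=0$.*

*Proof.* After a Jordan-Wigner transformation, $K$ is a number-conserving operator on $2r+1$ fermion modes. Such operators are spanned by the second quantizations $\Gamma(O)$ of unitaries $O\in U(2r+1)$, because the exterior powers are inequivalent irreducible representations. It thus suffices to treat $e^{i\theta\hat h}\Gamma(O)=\Gamma(O_\theta)$, where $O_\theta=1\oplus O\oplus e^{i\theta}$.

The one-particle density matrix $G=(1+e^{\beta h_0}/5)^{-1}$ satisfies $c\le G\le1-c$, with $c>0$ independent of $L$. Put $S=O_\theta(t)^\dagger O_\theta$. By the standard trace formula [16], the autocorrelation of $\Gamma(O_\theta)$ is

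$$\omega_0(\Gamma(S))=\det(1-G+GS)=\det Z,\qquad Z=1-G+\sqrt G\,S\sqrt G .$$

Let $Z'=\sqrt{1-G}\,(S-1)\sqrt G$. Conjugating $1\oplus S$ by the unitary

$$\begin{pmatrix}\sqrt{1-G}&-\sqrt G\\ \sqrt G&\sqrt{1-G}\end{pmatrix}$$

gives a unitary whose first block column is $(Z,Z')$. Hence $Z^\dagger Z+Z'^\dagger Z'=1$, and

$$|\det Z|^2\le e^{-\|Z'\|_{\rm HS}^2}\le e^{-c^2\|S-1\|^2_{\rm HS}} .$$

If $\chi$ projects onto the cells $j>r$, then

$$\|S-1\|_{\rm HS}=\|O_\theta-O_\theta(t)\|_{\rm HS}\ge|e^{i\theta}-1|\,\|\chi-\chi(t)\|_{\rm HS}-4\sqrt{2r+1}.$$

As $L\to\infty$,

$$\|\chi-\chi(t)\|^2_{\rm HS}\to D(t)^2=2\sum_{m\ge1}mJ_m(2t)^2 .$$

This diverges with $t$, since $\sum_{m\in\mathbb Z}J_m^2=1$ while each Bessel function $J_m(2t)$ tends to zero. So (6) holds for $\Gamma(O)$ with

$$\epsilon_T(\theta)=\frac2T\int_0^T\exp\Big[-\frac{c^2}{2}\big(|e^{i\theta}-1|D(t)-4\sqrt{2r+1}\big)_+^2\Big]dt .$$

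For the last claim, Wick's theorem writes the connected autocorrelation of $K$ as a finite sum of terms, each containing an unequal-time two-point function. In the infinite chain these decay by the Riemann-Lebesgue lemma. ∎

### IV. Relaxation and eigenstate expectation values

We prove Theorem 1(i). By linearity it suffices to treat one term (5). The $y_h$ do not evolve, so

$$\|\bar A_T\|_\beta^2=\sum_{h,h'}\big\langle\overline{(P_hK)}_T,\overline{(P_{h'}K)}_T\big\rangle\,\langle y_h,y_{h'}\rangle . \tag{7}$$

**Case $\sigma\neq\sigma'$.** Different $y_h$ change different sets of letters of $w$, so they are orthogonal. By Parseval's identity, (7) is at most

$$\|B\|^2\int\frac{d\theta}{2\pi}\,\big\|\overline{(e^{i\theta\hat h}K)}_T\big\|^2 .$$

This vanishes in the limit (3), by Lemma 6 and dominated convergence.

**Case $\sigma=\sigma'$.** Regard $y_h$ as an operator-valued function of $w$. Then $y_h=V^hy_0$ for the isometry

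$$(Vy)(w_1,w_2,\dots)=\Phi_{w_1}\big(y(w_2,w_3,\dots)\big).$$

By Herglotz's theorem, $\langle y_h,y_{h'}\rangle=\int e^{i\theta(h'-h)}\,d\nu_L(\theta)$ for a positive measure $\nu_L$. Since $\tilde B$ is local, each Fourier coefficient is independent of $L$ for large $L$. Thus $\nu_L$ converges weakly to the corresponding measure $\nu_\infty$ of the infinite chain.

We next bound the atom of $\nu_\infty$ at zero, following Kakutani's random ergodic theorem [17]. The atom equals $\|y_*\|^2$, where $y_*$ is the projection of $y_0$ onto the fixed vectors of $V$. By the mean ergodic theorem, $y_*$ is the Cesàro limit of $V^{\dagger k}y_0$. Now

$$(V^\dagger y)(w)=\tfrac15\sum_s\Phi_s^{-1}\big(y(s,w)\big),$$

so each application of $V^\dagger$ removes the dependence on one letter. As $y_0$ depends on only $n$ letters, $y_*$ is independent of $w$. The equation $Vy_*=y_*$ then says that every $\Phi_s$ fixes $y_*$. By Lemma 4, $y_*$ is a function of $F$.

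Apply Lemma 5 with $b$ the diagonal of $\tilde B$. We have $\|y_*\|^2=\langle y_*,y_0\rangle=5^{-n}\langle y_*,f\rangle$, and therefore

$$\nu_\infty(\{0\})\le5^{-2n}\|f\|^2 .$$

In the finite chain, $z_L=5^{-n}f_L$ is fixed by $V$ and satisfies $\langle z_L,y_0\rangle=\|z_L\|^2$. The sequence $y_h-z_L$ thus has the positive spectral measure $\nu_L'=\nu_L-\|z_L\|^2\delta_0$. By Lemma 5 and the bound just proved, its weak limit $\nu'$ has no atom at zero.

Using $\sum_hP_hK=K$, the computation (7) gives

$$\big\|W^\dagger\bar A_TW-\bar K_T\otimes z_L\big\|^2=\int\big\|\overline{(e^{i\theta\hat h}K)}_T\big\|^2d\nu_L'(\theta). \tag{8}$$

By Lemma 6, the upper limit of (8) as $L\to\infty$ is at most $\int\epsilon_T\,d\nu'$. This tends to zero as $T\to\infty$. The same lemma lets us replace $\bar K_T$ by $\omega_0(K)$.

In both cases, then, $\bar A_T$ approaches a function of $F^L$. Such functions are conserved, so the orthogonal projection of $\bar A_T$ onto them is $A^F$. This proves (3).

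In any eigenbasis, $A$ and $\bar A_T$ have the same diagonal elements. In an adapted one $A^F$ is diagonal, so

$$\mathbb E\,|\langle\psi|A|\psi\rangle-A^F(\psi)|^2\le\|\bar A_T-A^F\|_\beta^2\qquad\text{for every }T.$$

This proves (i).

For $e\ge e_T$ the set $F$ is empty and $f$ is constant. Lemma 5 then shows that $\bar A_T$ approaches a constant, which must be $\omega_\beta(A)$. The last inequality now holds in every eigenbasis with $A^F$ replaced by this constant. This proves the first part of (iii).

### V. Entanglement spectra

Let $B$ act only on the fermions. For each mediator configuration, $W$ commutes with the density matrix of $\mu$ and with all functions of $F^L$. Hence $B^F=\mu({\rm diag}\,B\,|F^L)$ exactly.

Apply part (i) and Lemma 5 to the number-conserving matrix units on $I$. The other matrix units have zero expectation in an adapted basis. It follows that $\varrho_I$ converges in law to $\mu(\,\cdot\,|F)$ restricted to $I$, which is a product over the two legs.

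For $\rho\ge1/3$, a leg contributes the eigenvalues $\rho^k(1-\rho)^{\ell-k}$, each with multiplicity $\binom\ell k$. Its charge variance is $\ell\rho(1-\rho)$.

For $\rho<1/3$, each cluster inside $I$ contributes a flat spectrum of rank $C_k$ and has fixed charge. Only the two clusters cut by the ends of $I$ contribute to the charge variance. Their lengths have exponential tails, so the mean variance is bounded in $\ell$. This gives the values of $R$ and proves (ii).

The mean entropy of $\varrho_I$ per unit length tends to $s(\rho_1)+s(\rho_2)$. For $\rho\ge1/3$, $s(\rho)$ is the thermal binary entropy. For $\rho<1/3$,

$$s(\rho)=(1-3\rho)\sum_{k\ge0}p_k\ln C_k,\qquad p_k=C_k\rho^k(1-\rho)^{2k+1}. \tag{9}$$

This is positive. It falls short of the thermal value by $-(1-3\rho)\sum_kp_k\ln p_k>0$, the entropy density of the frozen holes.

For $\rho<1/3$, the function $\mu(n_x|F)$ has mean $\rho$ and vanishes on an event of probability $1-3\rho$. By the Cauchy-Schwarz inequality its second moment is at least $\rho/3$. Its variance is thus at least $\rho(1-3\rho)/3$, which completes (iii).

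Finally, let $N_I$ be the charge of one leg in $I$. By (3), the time average of $\|N_I(t)-N_I\|_\beta^2$ tends to twice the mean conditional variance computed above. This gives the transport statements of the main text.

### VI. The range of integrals of motion

We use two known facts about finite-range chains with uniformly bounded terms. Neither requires translation invariance. Let $H_I$ collect the terms inside an interval $I$, and $H_{\rm out}$ those inside its complement.

(a) The operator $e^{-\beta H/2}e^{\beta(H_I+H_{\rm out})/2}$ and its inverse are bounded uniformly in $I$, in the system size, and for bounded $\beta$ [18]. Consequently $e^{-\beta H}$ and $e^{-\beta(H_I+H_{\rm out})}$ bound each other as operators, up to a constant factor. The restriction of $\omega_\tau$ to $I$ is therefore within a constant factor of the local Gibbs state $\gamma_\tau=e^{-\beta H_I+\zeta N_I}/\mathcal Z(\tau)$.

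(b) Connected Gibbs correlations at distance $d$ are at most $Ce^{-c\sqrt d}$, uniformly in the system size and for bounded parameters (Theorem 1 of Ref. [19]). This makes $\kappa$ finite.

Put $\eta=\kappa|\tau-\tau'|^2$. The Hessian of $\ln\mathcal Z$ is the covariance matrix of $(-H_I,N_I)$. Since $\gamma_\tau$ and $\gamma_{\tau'}$ commute,

$${\rm Tr}\,\gamma_{\tau'}^2\gamma_\tau^{-1}=\frac{\mathcal Z(2\tau'-\tau)\,\mathcal Z(\tau)}{\mathcal Z(\tau')^2}\le e^{\eta|I|}.$$

Let $X$ act on $I$ and have norm at most 1. The Cauchy-Schwarz inequality gives

$${\rm Tr}\,\gamma_{\tau'}X^\dagger X\le e^{\eta|I|/2}\,({\rm Tr}\,\gamma_\tau X^\dagger X)^{1/2}.$$

Together with (a), for $|I|=2r+O(1)$ this yields

$$\|X\|_{\tau'}\le Ce^{\eta r/2}\,\|X\|_\tau^{1/2}. \tag{10}$$

The same bound holds with $\tau$ and $\tau'$ exchanged. Suppose that $3\eta<1/\xi$. We construct an integral of motion at $\tau'$, which contradicts ergodicity there.

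*Convergence.* Apply (10) to $(Q_{r+1}-Q_r)/2$ and sum over $r$. The $Q_r$ converge at $\tau'$ to some $Q'$, with

$$\|Q'-Q_r\|_{\tau'}\le Ce^{(\eta-1/\xi)r/2}.$$

*Conservation.* Since $Q$ is invariant, $\|Q_r(t)-Q_r\|_\tau\le Ce^{-r/\xi}$ for all $t$. The operator norms of $[H,Q_r]$ and $[H,[H,Q_r]]$ are $O(r)$ and $O(r^2)$. Taylor's theorem gives

$$t\,\|[H,Q_r]\|_\tau\le Ce^{-r/\xi}+Ct^2r^2 .$$

Choosing $t=e^{-r/2\xi}/r$ yields $\|[H,Q_r]\|_\tau\le Cre^{-r/2\xi}$. By (10),

$$\|[H,Q_r]\|_{\tau'}\le Cr\,e^{(\eta/2-1/4\xi)r}\to0 .$$

Hence $Q'$ is invariant.

*Nontriviality.* Suppose $Q'$ were a constant $b$, necessarily with $|b|\le1$. Applying (10) in the reverse direction to $(Q_r-b)/2$ gives

$$\|Q_r-b\|_\tau\le Ce^{(3\eta-1/\xi)r/4}\to0 .$$

Then $Q=b$, contrary to assumption. This proves (4).

For optimality, take the model (1) with $e<e_T$. Let $Q$ be the indicator that site 0 of leg 2 is frozen. It is nonconstant, and it is invariant as the limit of the conserved finite-chain indicators. Let $Q_r$ test condition (2) only for $z\ge-4r$. Hoeffding's inequality gives

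$$\|Q-Q_r\|_\beta^2\le\sum_{m>4r}e^{-2m(1/3-\rho_2)^2}.$$

So $Q$ has range $\xi=[4(1/3-\rho_2)^2]^{-1}$ cells. Since $1/3-\rho_2$ vanishes linearly in $e_T-e$, and the chain is ergodic at $e_T$ by Theorem 1, the exponent in (4) is attained. ∎
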